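\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A complete invariant for orbit categories of gentle algebras]{A complete invariant for orbit categories of gentle algebras via mapping tori and Arf invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

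\begin{abstract}
The graded mapping classes of the surface of a gentle algebra act on its perfect derived category. For surfaces of negative Euler characteristic, we classify the Hom-finite orbit categories obtained in this way. A complete invariant is the action of the fundamental group of the mapping torus on a graded circle at infinity. For the orbit categories by powers of the Serre functor and the shift, which include cluster categories and periodic derived categories, we turn this into a complete list of numerical invariants. The derived invariant of Amiot, Plamondon and Schroll is recovered as a limiting case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many triangulated categories in representation theory are obtained from a perfect derived category $\per A$ by dividing out an autoequivalence and taking a triangulated hull \cite{Keller}. Examples are periodic derived categories, cluster categories \cite{Amiot} and, in finite global dimension, stable categories of trivial extensions. Such an \emph{orbit category} forgets part of the derived category, and one would like to know which part. This was studied for hereditary categories in \cite{Zhu} and for algebras of global dimension two in \cite{AO}.

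For gentle algebras, the derived category itself is well understood. A gentle algebra is given by a dissection of a marked surface, and this surface carries a line field \cite{HKK,LP,OPS}. Amiot, Plamondon and Schroll \cite{APS}, and independently Opper \cite{Opper19}, proved that the surface with its line field is a complete derived invariant. Their theorem was extended to graded gentle algebras by Jin, Schroll and Wang \cite{JSW} and by Opper \cite{Opper25}. Here we extend it to orbit categories.

\medskip

Let $A$ be a finite-dimensional graded gentle algebra whose quiver is connected and has more arrows than vertices. The marked points of the universal cover of its surface are cyclically ordered. Together with the winding numbers of the arcs between them, they form what we call the \emph{graded circle} $Z$. A graded mapping class $\varphi$ defines an autoequivalence of $\per A$, and we write $\cO(A,\varphi)$ for the idempotent complete triangulated hull of the orbit category. The fundamental group $\Gamma$ of the mapping torus of $\varphi$ acts on $Z$.

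\begin{theorem}[Theorem \ref{thm:main}]\label{thm:introA}
Assume that $\cO(A,\varphi)$ and $\cO(A',\varphi')$ are Hom-finite. They are triangle equivalent if and only if there is an isomorphism of graded circles $Z\to Z'$ which conjugates $\Gamma$ to $\Gamma'$.
\end{theorem}

The field is arbitrary, the global dimension may be infinite, and the equivalence need not lift to dg enhancements. The class $\varphi$ may be periodic, reducible or pseudo-Anosov: every $\varphi$ satisfies the hypothesis after composition with a large enough shift. If $\varphi$ fixes no non-zero homology class, then the orbit category determines both $\per A$ and $\varphi^{\pm1}$. In general it does not, because all cross-sections of the suspension flow give the same category.

Now let $\nu$ be the Serre functor, and let $\cO_{a,b}(A)$ be the orbit category of $\nu^a[b]$. Put $m=a+b$ and
\[
N=\begin{cases}2|m|&\text{if $a$ is even, $b$ is odd and $\operatorname{char}k\neq2$,}\\ |m|&\text{otherwise.}\end{cases}
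\]
Let $\mathsf g$ be the genus of the surface, and let $\alpha_1,\beta_1,\dots,\alpha_{\mathsf g},\beta_{\mathsf g}$ be a geometric symplectic system of simple closed curves. Let the $c_j$ be simple curves around the boundary components and punctures, each with its hole on the left. Write $w$ for the winding number. The \emph{perimeter} of a boundary component with $n_j$ marked points $\circ$ is the integer $mn_j-aw(c_j)$.

\begin{theorem}[Theorem \ref{thm:numerical}]\label{thm:introB}
Assume that $\cO_{a,b}(A)$ and $\cO_{a,b}(A')$ are Hom-finite. They are triangle equivalent if and only if the following conditions hold.
\begin{enumerate}
\item The genera agree, and there are bijections between the boundary components and between the punctures which preserve the perimeters and the classes $w(c_j)\bmod N$.
\item If $\mathsf g=1$, then $\gcd\{N,w(\alpha_1),w(\beta_1),w(c_j)+2\ (\text{all }j)\}$ is the same for $A$ and $A'$.
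\item If $\mathsf g\geq2$ and $N$ is even, then the numbers $w(\alpha_i),w(\beta_i),w(c_j)$ are all even for $A$ exactly when they are all even for $A'$.
\item If $\mathsf g\geq2$, $4\mid N$, these numbers are all even and all $w(c_j)\equiv2\bmod4$, then the Arf invariant
\[
\sum_{i=1}^{\mathsf g}\big(\tfrac12w(\alpha_i)+1\big)\big(\tfrac12w(\beta_i)+1\big)\bmod 2
\]
is the same for $A$ and $A'$.
\end{enumerate}
\end{theorem}

For instance, the $d$-cluster category $\cO_{1,-d}(A)$ sees the Arf invariant exactly when $d\equiv1\bmod4$, and the classification of derived categories of odd period depends on the characteristic. Letting $d$ grow gives back the theorem of \cite{APS} for our algebras.

Parts of this picture were known. For $d=2$, the cluster category of a surface cut algebra depends only on the underlying marked surface (see \cite{AG}), and its objects were classified in \cite{BZ}. For $d=-1$, our invariants are those attached to Brauer graph algebras in \cite{Antipov,OZ}. The objects of $1$-periodic derived categories were classified in \cite{Christ,Winspeare}. To our knowledge, the two theorems above are new.

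The proof in \cite{APS} rests on tilting objects, which orbit categories lack. We replace them with two arguments. The first shows that an indecomposable object which meets the boundary is an arc. The second reconstructs $Z$ from the linear category of arcs, by computing Euler characteristics of varieties of morphisms. We do not treat discs and annuli, and without Hom-finiteness we only obtain the sufficiency of our conditions.

\medskip

Section \ref{sec:circle} introduces the graded circle, and Section \ref{sec:model} describes the orbit categories in terms of it. Arcs are characterised in Section \ref{sec:arcs}. The two theorems are proved in Sections \ref{sec:invariants} and \ref{sec:numerical}. Section \ref{sec:known} returns to derived categories, and Section \ref{sec:examples} contains examples.

\section*{Conventions}

We work over an arbitrary field $k$, and all functors are $k$-linear. Graded algebras are $\bZ$-graded and are viewed as dg algebras with zero differential. For a dg category $\mathcal B$, we write $D(\mathcal B)$ for its derived category and $\per\mathcal B$ for the compact objects. Marked surfaces, admissible dissections and the sign of winding numbers are as in \cite[Section 1]{APS}. Surfaces are connected, and all punctures are $\bullet$-punctures.

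\section{Line fields and the circle at infinity}\label{sec:circle}

\subsection{The graded circle}

Let $(S,M,P)$ be a marked surface such that $S\setminus P$ has negative Euler characteristic. Let $\eta$ be a line field on $S\setminus P$, which we take tangent to the boundary at the $\circ$-points. The group $\pi=\pi_1(S\setminus P)$ is free and non-abelian.

Let $\wt S$ be the universal cover of $S\setminus P$, and let $V$ be the set of lifts of the $\circ$-points, with its counter-clockwise cyclic order. The points of $V$ on one boundary component of $\wt S$ form a \emph{row}. There are infinitely many rows, and each is an interval isomorphic to $\bZ$.

For $x\neq y$ in $V$, let $w(x,y)$ be the winding number of an embedded arc from $x$ to $y$ which is normal to the boundary. Put $w(x,x)=0$. As in \cite[Proposition 1.20]{APS}, we have
\begin{equation}\label{eq:w}
w(y,x)=-w(x,y),\qquad w(x,z)=w(x,y)+w(y,z)-1
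\end{equation}
whenever $x,y,z$ are distinct and in counter-clockwise order.

\begin{definition}
The \emph{graded circle} is the set $Z=V\times\bZ$. We put $\deg(x,s)=s$ and $\Sigma(x,s)=(x,s-1)$. A \emph{path} from $(x,s)$ to $(y,t)$ is a counter-clockwise path from $x$ to $y$ around $V$. The shortest one has degree $t-s$ if $x=y$, and degree $t-s+1-w(x,y)$ otherwise. Each additional full turn adds $2$ to the degree.

An \emph{embedding} of graded circles is a $\Sigma$-equivariant injection which preserves the cyclic order and the degrees of paths. An \emph{isomorphism} is a bijective embedding.
\end{definition}

By \eqref{eq:w}, degrees add under concatenation. Write $p\leq q$ if there is a path of degree $0$ from $p$ to $q$. Then $Z$ is the disjoint union of two totally ordered sets $Z^+$ and $\Sigma Z^+$. The set $Z^+$ is the cyclic order $V$ unrolled, and $T=\Sigma^2$ acts on it as the full turn. Hence every bijection $V\to V'$ preserving the cyclic order lifts to an isomorphism $Z\to Z'$, unique up to a power of $\Sigma$.

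For $x\in Z^+$, we write $x+i$ for its $i$-th successor. Let $\tau$ be the automorphism of $Z$ given on $Z^+$ by $x\mapsto x-1$. Both $\tau$ and $\Sigma$ commute with all isomorphisms. For an automorphism $g$, put $o(g)=1$ if $g$ preserves $Z^+$, and $o(g)=-1$ otherwise.

\subsection{Graded mapping classes}

The group $\pi$ acts on $Z$ through its action on $V$. The \emph{translation number} of an automorphism $g$ is $\rot(g)=\lim k_n/n$, where $T^{k_n}x\leq g^{2n}x<T^{k_n+1}x$ for some fixed $x\in Z^+$. It is invariant under conjugation and additive on commuting elements. We have $\rot(\Sigma)=1$ and $\rot(\tau)=0$.

If $\gamma\in\pi$ is a non-contractible simple closed curve, then $w(x,\gamma^nx)-nw(\gamma)$ is bounded for each $x\in V$. Therefore
\begin{equation}\label{eq:rot}
\rot(\gamma)=w(\gamma).
\end{equation}
In particular, a boundary curve $c_j$ acts as $\tau^{n_j}\Sigma^{w(c_j)}$ over the row which it fixes.

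\begin{lemma}\label{lem:DNB}
Suppose given an isomorphism $\pi\to\pi'$ and an equivariant bijection between the sets of rows which preserves the cyclic order. Then both are induced by an orientation-preserving homeomorphism $(S,P)\to(S',P')$.
\end{lemma}

\begin{proof}
Choose a hyperbolic metric with cusps and geodesic boundary. The axis of a non-peripheral element has rows on both sides. So $\gamma\neq1$ is a power of a loop around a hole if and only if the triples $(\ell,\gamma\ell,\gamma^2\ell)$ have the same orientation for all rows $\ell$ not fixed by $\gamma$. This orientation gives the direction of the loop, and the hole is a boundary component if and only if $\gamma$ fixes a row. The Dehn--Nielsen--Baer theorem \cite[Theorem 8.8]{FM} now gives the homeomorphism. It induces the given bijection, since a row is determined by its stabiliser.
\end{proof}

\begin{definition}
A \emph{graded mapping class} is an automorphism $\varphi$ of $Z$, taken modulo $\pi$, which normalises $\pi$ and lifts an orientation-preserving homeomorphism of $(S,M,P)$. We put $\Gamma=\pi\rtimes_\varphi\bZ$.
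\end{definition}

By \eqref{eq:rot}, a homeomorphism has such a lift if and only if it preserves the winding numbers, that is, the homotopy class of $\eta$. The group $\Gamma$ is the fundamental group of the mapping torus. It is torsion-free, and it acts on $Z$.

\section{Admissible dissections, gentle algebras and orbit categories}\label{sec:model}

\subsection{The category of chords}

We use the matrix factorisation model of type $A$ due to Dyckerhoff and Kapranov \cite{DK} and to Igusa and Todorov \cite{IT}. The idea of working in type $A$ on the universal cover is taken from \cite{HKK}.

A \emph{chord} is a pair $C=\{(x,s),(y,t)\}$ in $Z$ with $x\neq y$ and $t-s=w(x,y)$. The shortest paths between its ends, one in each direction, have degree $1$. Let $\delta_C$ be their sum. The dg category $\cC$ has the chords as objects. The space $\cC(C,C')$ has as basis the paths from an end of $C$ to an end of $C'$. Composition is concatenation, and $df=\delta_{C'}f-(-1)^{|f|}f\delta_C$. We have $d^2=0$ because $\delta_C^2$ is the full turn. An isomorphism of graded circles induces an isomorphism of these dg categories.

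Every chord can be written uniquely as
\[
\langle x,y\rangle:=\{x,\Sigma^{-1}y\},\qquad x,y\in Z^+,\quad x<y<Tx.
\]
We have $\Sigma\langle x,y\rangle=\langle y,Tx\rangle$. By convention, $\langle x,x\rangle=0$.

\begin{lemma}\label{lem:chords}
The following hold in $\per\cC$.
\begin{enumerate}
\item The space $\Hom(\langle x,y\rangle,\langle x',y'\rangle)$ is zero unless
\begin{equation}\label{eq:hom}
x\leq x'<y\leq y'<Tx.
\end{equation}
In that case it has a basis consisting of one \emph{basic morphism}. A composite of basic morphisms is basic whenever it lies in a non-zero space.
\item We have $\Sigma C\cong C[1]$.
\item The cone of the basic morphism \eqref{eq:hom} is $\langle y,y'\rangle\oplus\Sigma\langle x,x'\rangle$. Every object is a finite sum of chords.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a non-zero cocycle of degree $0$ exactly when $x\leq x'$ and $y\leq y'$. Up to a scalar it is the sum of the two corresponding paths, and this sum is the basic morphism. It is a coboundary exactly when there is a path of degree $-1$, that is, when $y\leq x'$ or $Tx\leq y'$.

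(2) Let $\sigma_C:C\to\Sigma C$ be the trivial path on the end lying in $Z^+$, and minus the trivial path on the other end. It is closed, invertible and of degree $-1$.

(3) Restrict to $n+1$ points of $V$. For fixed $x$, the chords $\langle x,y\rangle$ have as graded endomorphism algebra the path algebra of the linear quiver $A_n$, in degree $0$. Cancelling the trivial path shows that the cone of $\langle x,y\rangle\to\langle x,y'\rangle$ is $\langle y,y'\rangle$. So the chords are the shifts of the interval modules in $D^b(kA_n)$, where the statement is classical.
\end{proof}

We write $\nu=\tau\Sigma$. By \eqref{eq:hom}, there is a basic morphism $\omega_C:C\to\nu C$, and $\Hom(C,C')\neq0$ if and only if $\Hom(C',\nu C)\neq0$. So the linear form $\tr$ with $\tr(\omega_C)=1$ gives a perfect pairing
\begin{equation}\label{eq:serre}
\Hom(C',\nu C)\times\Hom(C,C')\to k,\qquad (f',f)\mapsto\tr(f'f).
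\end{equation}

\subsection{The graded circle as a model for the derived category}

Let $\Delta$ be an admissible dissection. Its lift $\wt\Delta$ is a locally finite tree with vertex set $V$. Choose a chord over each edge of $\wt\Delta$, in a $\pi$-invariant way. We grade the gentle algebra $A=A(\Delta)$ of \cite[Definition 2.1]{APS} by giving degree $t-s$ to an arrow from the end $(x,s)$ of one edge to the end $(x,t)$ of the next.

The line field $\eta(\Delta^*)$ of \cite{APS} yields the trivial grading. The quiver $Q$ of $A$ is a deformation retract of $S\setminus P$, and homotopy classes of line fields form a torsor over $H^1(Q,\bZ)$. So every grading of the arrows occurs, and we obtain all the algebras considered in the introduction.

Let $\cC/\pi$ be the dg category with the chords as objects and with morphism complexes $\bigoplus_{\gamma\in\pi}\cC(C,\gamma C')$. Graded mapping classes act on it. A character $\chi:\pi\to k^\times$ also acts on it, by multiplying the summand of index $\gamma$ by $\chi(\gamma)$.

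\begin{proposition}\label{prop:model}
The dg category $\cC/\pi$ is Morita equivalent to $A$, and $\cC$ is Morita equivalent to the universal cover $\wt A$ of $A$. Under the first equivalence, the Serre bimodule $DA$ corresponds to $\nu$, and the shift corresponds to $\Sigma$ twisted by the character $o$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chords}(3) and induction on the distance in $\wt\Delta$, the edges generate $\per\cC$. Distinct edges do not cross. So there is a non-zero morphism of some degree between them only if they meet at a point of $V$, with the target following the source counter-clockwise. We normalise it so that the trivial path at this point has coefficient $1$. These morphisms multiply like the paths of $\wt A$.

To prove formality, give $\cC(e,e')$ a \emph{weight}: the signed sum of the degrees along the walk from $e$ to $e'$ in the quiver of $\wt A$, which is a tree. Weights are additive and $\pi$-invariant, and the cohomology lies in the degree equal to the weight. The cochains of smaller degree and the cocycles of this degree form a $\pi$-invariant dg subcategory. Its inclusion and its projection onto $\wt A$ are quasi-isomorphisms. This proves the first sentence.

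By \eqref{eq:serre}, the same truncation applies to the bimodule $\cC(e,\nu e')$, which may therefore be replaced by its cohomology. The form $\tr$ is $\pi$-invariant. So this cohomology is $DA$, provided that
\[
\tr(f'f)=(-1)^{|f|}\tr(\nu(f)f')
\]
for classes of opposite degrees. It suffices to check this when $|f|=0$ and when $f=\sigma_C$. The first case follows from Lemma \ref{lem:chords}(1). In the second, $\omega_C$ exchanges the two ends, on which $\sigma_C$ has opposite signs. Hence $\nu(\sigma_C)\omega_C\sigma_C^{-1}=-\omega_{\Sigma C}$, as required.

Finally, $\Sigma(f)\sigma_C=(-1)^{|f|}\sigma_{C'}f$ for all $f\in\cC(C,C')$, and $\gamma(\sigma_C)=o(\gamma)\sigma_{\gamma C}$. This identifies the shift.
\end{proof}

\subsection{Orbit categories}

Let $F$ be the automorphism of $\cC/\pi$ given by a graded mapping class $\varphi$ and a character $\chi$. Its dg orbit category has morphism complexes
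\begin{equation}\label{eq:orbit}
\bigoplus_{n\in\bZ}(\cC/\pi)(C,F^nC')=\bigoplus_{g\in\Gamma}\cC(C,gC').
\end{equation}
Composition is twisted by the central extension $\widehat\Gamma=(k^\times\times\pi)\rtimes\bZ$ of $\Gamma$ defined by $(\varphi,\chi)$. So this dg category depends only on $\widehat\Gamma$ and its action on $Z$.

We denote its perfect derived category by $\cO(A,\varphi,\chi)$, omitting $\chi$ when it is trivial. It is the idempotent completion of the triangulated hull of $(\per A)/F$ in the sense of \cite{Keller}. By Proposition \ref{prop:model},
\[
\cO_{a,b}(A)=\cO(A,\tau^a\Sigma^{a+b},o^b).
\]

The category $\cO(A,\varphi,\chi)$ is Hom-finite if and only if, for all chords $C$ and $C'$, only finitely many $g\in\Gamma$ satisfy $\Hom(C,gC')\neq0$. For any $\varphi$, there is a constant $B$ such that $\varphi^{\pm1}A$ are iterated extensions of summands of objects $A[s]$ with $|s|\leq B$. It follows that $\varphi\Sigma^b$ has a Hom-finite orbit category whenever $|b|>B$.

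\section{Arcs in orbit categories}\label{sec:arcs}

In this section, $\cO=\cO(A,\varphi,\chi)$ and $\cO'=\cO(A',\varphi',\chi')$ are Hom-finite. The image $[C]$ in $\cO$ of a chord $C$ is called an \emph{arc}. A chord or arc is \emph{peripheral} if its ends lie over the same row, and \emph{essential} otherwise. The \emph{boundary segments} are the shifts of the chords $\langle x,x+1\rangle$. The \emph{grid} of an essential chord $\langle x,y\rangle$ is the set of all $\langle x+i,y+j\rangle$ with $i,j\in\bZ$.

We shall prove the following.

\begin{theorem}\label{thm:arcs}
\begin{enumerate}
\item An indecomposable object of $\cO$ which receives a non-zero morphism from a boundary segment is isomorphic to an arc.
\item Every triangle equivalence $\cO\to\cO'$ sends essential arcs to essential arcs.
\end{enumerate}
\end{theorem}

The proof of (1) follows the philosophy of Dowbor and Skowro\'nski \cite{DS}: we pull an object back to the universal cover and study its summands there.

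\begin{lemma}\label{lem:free}
\begin{enumerate}
\item The group $\Gamma$ acts freely on $Z$ and on the set of chords.
\item Let $g\in\Gamma$ satisfy $gx=x+i$ with $i>0$. Then $gy<y$ for every essential chord $\langle x,y\rangle$.
\item The group $\Gamma$ acts freely on the set of grids.
\item Let $x\in Z^+$. There is $v\in\Gamma\setminus\pi$ with $vx=T^rx$ for some $r\neq0$, and there is $g\in\Gamma$ with $gx=x+i$ for some $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $g\neq1$ fixes $x\in Z^+$. Choose a chord $C=\langle x,y\rangle$. After inverting $g$ if necessary, we have $gy\geq y$. Then $\Hom(C,g^jC)\neq0$ for all $j\geq0$, contradicting Hom-finiteness. If $g$ fixes a chord, then $g^2$ fixes its ends, so $g=1$.

(2) If $gy\geq y$, then \eqref{eq:hom} gives the same contradiction.

(3) Suppose that $g\neq1$ preserves the grid of $\langle x,y\rangle$. Replacing $g$ by $g^{\pm2}$ and using (1) and (2), we get $gx=x+i$ and $gy=y-j$ with $i,j>0$. Let $z\in Z^+$ lie over a third row. Applying (2) to $(g,x)$ gives $gz<z$. Applying it to $(g^{-1},y)$ gives $g^{-1}z<z$. This is absurd.

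(4) Since $V/\pi$ is finite, some $v_0\notin\pi$ satisfies $v_0x=\Sigma^rx$, and $r\neq0$ by (1). Take $v=v_0^2$. If $c_j$ fixes the row of $x$, then $c_j^{2r}v^{-w(c_j)}$ sends $x$ to $x-2rn_j$. This element or its inverse is the required $g$.
\end{proof}

From now on we view $\Gamma$ as a group of automorphisms of $Z$. By \eqref{eq:orbit}, the basic morphisms $C\to gC'$ form a basis of $\Hom_\cO([C],[C'])$.

\begin{lemma}\label{lem:local}
The algebra $\End[C]$ is local, with radical spanned by the basic morphisms other than the identity. We have $[C]\cong[C']$ if and only if $C'\in\Gamma C$. For every $X\in\cO$, the coefficient of $\omega_C$ gives a perfect pairing $\Hom(X,[\nu C])\times\Hom([C],X)\to k$.
\end{lemma}

\begin{proof}
The basic morphisms other than identities span an ideal. The partial products of a non-zero product of such morphisms are multiples of pairwise distinct basic morphisms. So this ideal is nilpotent in $\End[C]$, which proves the first two claims. The pairing is perfect for arcs $X$ by \eqref{eq:serre}, and the objects for which it is perfect in all shifts form a thick subcategory.
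\end{proof}

For $X\in\cO$, let $\wt X\in D(\cC)$ be its restriction. We have $\Hom(C,\wt X)=\Hom([C],X)$, and $g\wt X\cong\wt X$ for all $g\in\Gamma$. The restriction of $[C]$ is $\bigoplus_g gC$.

Let $e$ be a chord over an edge of $\wt\Delta$. Derived tensor product with the corresponding simple $\wt A$-module gives a homological functor $\mu_e$ on $D(\cC)$ which preserves coproducts. It sends $e$ to $k$, and all other chords over edges of $\wt\Delta$ to $0$.

\begin{lemma}\label{lem:mu}
\begin{enumerate}
\item Let $C=\{p,q\}$ be a chord. Then $\mu_e(C)=k$ if the path from $p$ to $q$ in the tree $\wt\Delta$ contains $e$ and the end of $e$ further from $p$ forms a chord with $p$. Otherwise $\mu_e(C)=0$.
\item For every $X\in\cO$, the space $\mu_e(\wt X)$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A chord is an iterated cone of shifts of the edges on its path. So $\mu_e$ vanishes on it if this path avoids $e$. Now suppose that the path of $C$ runs through $e$ from $z\in V$ to $z'\in V$. Let $p'$ be the point over $z'$ such that $\{p,p'\}$ is a chord, and let $e'$ be the shift of $e$ containing $p'$. The chord $\{p,p'\}$ is joined to each of $C$ and $e'$ by a basic morphism, in one direction or the other, whose cone avoids $e$. Hence $\mu_e(C)\cong\mu_e(e')$.

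(2) The objects satisfying the claim for all $e$ form a thick subcategory. So we may assume that $X=[C]$ with $C$ an edge. Suppose that $\mu_e(gC)\neq0$. Then $gC$ lifts a simple arc of $S$, and it crosses the arc dual to $e$ inside one of the two lifted polygons of $\Delta$ adjacent to $e$. It leaves this polygon through a side or a corner. A simple arc cannot make more than a full turn around the puncture of a polygon. So this side or corner belongs to a finite set which depends only on $e$.

Thus $gC$ crosses or touches one of finitely many edges. It therefore has a non-zero morphism to or from a shift of one of them. By (1), the coordinates of $gC$ lie in a bounded interval of $Z^+$, so only finitely many shifts occur. By Hom-finiteness, there are only finitely many such $g$.
\end{proof}

Let $x\in Z^+$, and let $I$ be a non-empty initial segment of $\{y\mid x<y<Tx\}$. Let $R(x,I)\in D(\cC)$ be the homotopy colimit of the chords $\langle x,y\rangle$ along a cofinal sequence in $I$.

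\begin{lemma}\label{lem:ray}
Let $X\in\cO$ satisfy $\Hom(\langle x,x+1\rangle,\wt X)\neq0$. Then some $R(x,I)$ is a direct summand of $\wt X$.
\end{lemma}

\begin{proof}
Fix a non-zero morphism $f:\langle x,x+1\rangle\to\wt X$. Let $I$ be the set of those $y$ for which $f$ extends to $\langle x,y\rangle$. The extensions form finite-dimensional affine spaces, so we can choose compatible extensions $f_y$ for $y\in I$. They define a morphism from $R=R(x,I)$ to $\wt X$.

We claim that it is injective on $\Hom(\langle p,q\rangle,-)$ for every chord $\langle p,q\rangle$. By \eqref{eq:hom}, the space $\Hom(\langle p,q\rangle,R)$ is zero unless $p\leq x$, $q\in I$ and $Tp\notin I$. In that case it is spanned by the composite $\langle p,q\rangle\to\langle x,q\rangle\to R$. Suppose that $f_q$ vanishes on $\langle p,q\rangle$. Then $p<x$, and $f_q$ extends to the cone $\langle x,Tp\rangle$. This contradicts $Tp\notin I$ and proves the claim.

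So $R\to\wt X$ is a pure monomorphism. The spaces $\Hom(C,R)$ are finite-dimensional for compact $C$, and such objects are pure-injective \cite{KR}. Hence the morphism splits.
\end{proof}

\begin{lemma}\label{lem:noray}
If $R=R(x,I)$ is a direct summand of $\wt X$ for some $X\in\cO$, then $I$ has a largest element.
\end{lemma}

\begin{proof}
Suppose that it has none. By \eqref{eq:hom}, we have $\End R=k$, and $\langle x,x+1\rangle$ is the only boundary segment with a non-zero morphism to $R$. So the objects $gR$, for $g\in\Gamma$, are pairwise non-isomorphic summands of $\wt X$ with local endomorphism rings. Any finite sum of distinct ones is again a summand. By Lemma \ref{lem:mu}(2),
\begin{equation}\label{eq:finite}
\sum_{g\in\Gamma}\dim\mu_e(gR)<\infty\qquad\text{for every }e.
\end{equation}

Removing an edge of $\wt\Delta$ splits $V$ into two intervals, so all large $y\in I$ lie on the same side of it. Since the tree is locally finite, these points converge to one of its ends. Let $z_0,z_1,\dots$ be the path from the point below $x$ to this end, and put
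\[
d_i(R)=\deg x+w(z_0,z_i).
\]
For $i\geq1$, let $e_i$ be the chord over the edge $z_{i-1}z_i$ which contains $(z_i,d_i(R))$. For large $y<y'$ in $I$, the path of $\langle y,y'\rangle$ avoids $e_i$. So $\mu_{e_i}(R)=k$ by Lemma \ref{lem:mu}(1). By \eqref{eq:w}, there is also a constant $B$, independent of $z_0$, such that
\begin{equation}\label{eq:lip}
|w(z_0,z)-w(z_0,z')|\leq B\qquad\text{for all adjacent }z,z'\in V.
\end{equation}

Take $v$ as in Lemma \ref{lem:free}(4). The above applies to each $v^jR=R(v^jx,v^jI)$, and the elements $v^j$ lie in distinct cosets of $\pi$. Modulo $\pi$, only finitely many chords over edges have an end of given degree. Hence \eqref{eq:finite} implies:
\begin{equation}\label{eq:pairs}
\text{each integer equals $d_i(v^jR)$ for only finitely many pairs $(i,j)$.}
\end{equation}
In particular, the sequence $d_i(R)$ is unbounded. We assume that it is unbounded above, the other case being symmetric.

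Fix $j$. Since $v^j$ normalises $\pi$, it is a quasi-isometry of $\wt\Delta$, and it changes the degrees of the points of $Z$ by a bounded amount. So the points $v^jz_i$ stay at bounded distance from the path attached to $v^jR$. By \eqref{eq:lip}, the sequence $d_i(v^jR)$ is also unbounded above.

On the other hand, $d_0(v^jR)=\deg x-2jr$ is negative for infinitely many $j$. For each such $j$, the sequence $d_i(v^jR)$ meets the interval $[0,B]$, by \eqref{eq:lip}. This contradicts \eqref{eq:pairs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
(1) Let $X$ be such an object. By Lemmas \ref{lem:ray} and \ref{lem:noray}, applied to a shift of $X$, some chord $C$ is a summand of $\wt X$. The corresponding morphism $f:[C]\to X$ satisfies $f\omega_{\nu^{-1}C}\neq0$. By Lemma \ref{lem:local}, there is $f':X\to[C]$ such that the identity has a non-zero coefficient in $f'f$. Then $f'f$ is invertible, so $X\cong[C]$.

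(2) Let $G$ be the equivalence, and write $h=\dim\Hom$. Let $C=\langle x,y\rangle$ be essential, and put $X_n=G[\tau^{-n}C]$. Choose $g\in\Gamma$ with $gx=x+i$ and $i>0$. By Lemma \ref{lem:free}(2), we have $\Hom(C,g^{-j}\tau^{-n}C)\neq0$ for $0\leq ji\leq n$. So $h(X_0,X_n)$ is unbounded. The arcs generate $\cO'$, so $h([U],X_n)$ is unbounded for some chord $U$ of $Z'$.

The duality of Lemma \ref{lem:local}, used in $\cO$ and then in $\cO'$, gives
\[
h([U],X_n)=h(X_{n+1},[\Sigma U])=h([\tau^{-1}U],X_{n+1}).
\]
Hence $h([\tau^nU],X_0)=h([U],X_n)$ is unbounded in $n$.

If $X_0$ received no morphism from a boundary segment, this number would be constant, by Lemma \ref{lem:chords}(3). If $X_0$ were a peripheral arc, it would be periodic, by Lemma \ref{lem:free}(4). As $X_0$ is indecomposable, (1) shows that it is an essential arc.
\end{proof}

\section{Invariants for orbit categories}\label{sec:invariants}

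\begin{theorem}\label{thm:main}
Assume that $\cO(A,\varphi)$ and $\cO(A',\varphi')$ are Hom-finite. They are triangle equivalent if and only if there is an isomorphism $\psi:Z\to Z'$ with $\psi\Gamma\psi^{-1}=\Gamma'$. The condition remains necessary if $\varphi$ and $\varphi'$ are twisted by arbitrary characters.
\end{theorem}

Let $\cO$ and $\cO'$ be as in Section \ref{sec:arcs}, and let $\cA$ and $\cA'$ be their full subcategories of essential arcs. The main step uses only the linear structure.

\begin{proposition}\label{prop:linear}
If there is an equivalence $G:\cA\to\cA'$, then there is an isomorphism $\psi:Z\to Z'$ with $\psi\Gamma\psi^{-1}=\Gamma'$.
\end{proposition}

Fix such a $G$. For a morphism $f$ and an object $U$ of $\cA$, let $r_f(U)$ be the rank of $\Hom(U,f)$. The functor $G$ need not preserve basic morphisms, but we show that it preserves their rank functions. Counting torus fixed points in this way is a familiar device for quiver Grassmannians \cite{Cerulli,Haupt}.

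\begin{lemma}\label{lem:euler}
Let $f_t:X_{t-1}\to X_t$, for $1\leq t\leq n$, be basic morphisms of $\cA$. There are basic morphisms $f'_t:GX_{t-1}\to GX_t$ such that
\[
r_{f'_t\cdots f'_s}(GU)=r_{f_t\cdots f_s}(U)\qquad\text{for all $s\leq t$ and all $U\in\cA$.}
\]
\end{lemma}

\begin{proof}
There are finitely many candidates for $(f'_t)$, so it suffices to treat a finite set of objects $U$. We may extend the scalars of $\cA$, $\cA'$ and $G$ to an algebraic closure of $k$. Let
\[
Y\subset\prod_{t=1}^n\mathbb P\Hom(X_{t-1},X_t)
\]
be the locally closed set of chains which have the same ranks as $(f_t)$ on these objects. We claim that its compactly supported $\ell$-adic Euler characteristic is the number of basic chains in $Y$.

Stratify $Y$ according to the sets of basic morphisms which occur with non-zero coefficient. Fix a stratum which is not a basic chain. Choose successively chords $C_t$ representing $X_t$ so that the $t$-th set consists of the morphisms $C_{t-1}\to hC_t$ with $h\in E_t$, where $1\in E_t\subset\Gamma$. The sets $E_t$ generate a non-trivial subgroup $H$. Either $H$ maps non-trivially to $\Gamma/\pi=\bZ$, or $H$ is free. In both cases there is a non-zero homomorphism $\kappa:H\to\bZ$. Extend it to a function on $\Gamma$ such that $\kappa(gh)=\kappa(g)+\kappa(h)$ for all $g\in\Gamma$ and $h\in H$.

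Let $\mathbb G_m$ act with weight $\kappa(h)$ on $C_{t-1}\to hC_t$, and with weight $\kappa(g)$ on the basic morphism from a fixed lift of $U$ to $gC_t$. These actions are compatible with composition. So they preserve the ranks, and hence the stratum. There is no fixed point in the stratum, because $\kappa$ is non-constant on some $E_t$. A variety with a $\mathbb G_m$-action has the Euler characteristic of its fixed locus \cite{BB}. This proves the claim.

Thus $Y$ has positive Euler characteristic. The functor $G$ identifies $Y$ with the variety defined by the same ranks in $\cA'$. By the claim for $\cA'$, that variety contains a basic chain.
\end{proof}

\begin{lemma}\label{lem:cones}
On objects, $G$ commutes with $\Sigma$. Let $f:X\to Y$ and $f':GX\to GY$ be basic morphisms with $r_{f'}\circ G=r_f$. Then $G$ sends the essential summands of $\cone f$ to those of $\cone f'$, with multiplicities. If $\cone f$ is an essential arc, then $\cone f'\cong G(\cone f)$.
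\end{lemma}

\begin{proof}
By \eqref{eq:hom}, the irreducible basic morphisms starting at $\langle p,q\rangle$ are those to $\langle p+1,q\rangle$ and to $\langle p,q+1\rangle$. By Lemma \ref{lem:free}(3), the quiver of $\cA$ is therefore a disjoint union of square grids. So $G$ preserves the unit squares, and it commutes with $\tau$ on objects. It also commutes with the Serre functor $\nu$, hence with $\Sigma$.

For a function $r$ on essential arcs, put
\[
(\square r)\langle p,q\rangle=r\langle p,q\rangle-r\langle p+1,q\rangle-r\langle p,q+1\rangle+r\langle p+1,q+1\rangle.
\]
This operator commutes with $G$. Write $f$ as $\langle x,y\rangle\to\langle x',y'\rangle$. By \eqref{eq:hom}, the number $r_f(U)$ counts the lifts $\langle p,q\rangle$ of $U$ with $T^{-1}y'<p\leq x$ and $x'<q\leq y$. So $\square r_f$ is the signed sum of the corners of this rectangle:
\[
\square r_f=\mathbf 1_X+\mathbf 1_{\Sigma^{-1}Y}-\mathbf 1_{[\langle x,x'\rangle]}-\mathbf 1_{\Sigma^{-1}[\langle y,y'\rangle]},
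\]
where terms which are not essential arcs are omitted. By Lemma \ref{lem:chords}(3), this proves the second assertion.

Finally, $\Hom(U,\cone f)$ has dimension
\[
\dim\Hom(U,Y)+\dim\Hom(\Sigma^{-1}U,X)-r_f(U)-r_f(\Sigma^{-1}U),
\]
and so does $\Hom(GU,\cone f')$. If $\cone f$ is an essential arc, then a complement of $G(\cone f)$ in $\cone f'$ receives no morphism from an essential arc. By \eqref{eq:hom}, this complement is zero.
\end{proof}

Let $W\subset V$. We call an embedding $\psi:W\times\bZ\to Z'$ \emph{adapted to $G$} if it has the following two properties. Two points lie over the same row exactly when their images do, and $[\psi C]\cong G[C]$ for every essential chord $C$ over $W$.

\begin{lemma}\label{lem:adapted}
There is an embedding $Z\to Z'$ adapted to $G$.
\end{lemma}

\begin{proof}
First let $W$ be a finite set which meets at least two rows. Choose $x\in Z^+$ over a row disjoint from $W$, and lift $W$ to points $x<y_0<\dots<y_n<Tx$. Then $\langle y_0,y_n\rangle$ is essential. Apply Lemma \ref{lem:euler} to the chain
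\[
\langle x,y_0\rangle\to\dots\to\langle x,y_n\rangle.
\]
We obtain a chain of basic morphisms $C'_0\to\dots\to C'_n$ between chords of $Z'$. The ranks show that its composite is non-zero and that none of its members is invertible.

By Lemma \ref{lem:cones}, the cone of the composite is indecomposable. So $C'_0$ and $C'_n$ have a common end, and by \eqref{eq:hom} this end belongs to every $C'_t$. The other ends are then distinct and in counter-clockwise order. Hence there is an embedding $\psi$ with $\psi\langle x,y_t\rangle=C'_t$ for all $t$. It sends $\langle y_s,y_t\rangle$ to the cone of $C'_s\to C'_t$. By Lemma \ref{lem:cones}, its restriction to $W\times\bZ$ is adapted.

Now fix an essential chord $C$ and a chord $C'$ representing $G[C]$. For large $W$, we can compose $\psi$ with an element of $\Gamma'$ so that $\psi C=C'$. Every point of $V$ has a lift which forms an essential chord with one of the ends of $C$. Since $\Gamma'$ acts freely on $Z'$, an orbit contains at most two chords with a given end. So each point of $Z$ has only finitely many possible images under such embeddings. K\"onig's lemma, applied to an exhaustion of $V$, completes the proof.
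\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
We first show that an embedding $\alpha:Z\to Z$ adapted to the identity of $\cA$ belongs to $\Gamma$. For each essential chord $C$, there is a unique $g_C\in\Gamma$ with $\alpha C=g_CC$. Since $\alpha$ respects rows and the cyclic order, it maps each grid into a single grid. By Lemma \ref{lem:free}(3), the element $g_C$ is therefore constant on grids.

Each end $p$ of $C$ is the unique common end of $C$ and some other chord of its grid. So $\alpha p=g_Cp$. By Lemma \ref{lem:free}(1), we get $g_C=g_{C'}$ whenever $C$ and $C'$ have ends over a common point of $V$. Thus $g_C$ is independent of $C$, and $\alpha\in\Gamma$.

Let $\psi$ and $\psi'$ be adapted to $G$ and to a quasi-inverse of $G$. Then $\psi'\psi\in\Gamma$ and $\psi\psi'\in\Gamma'$, so $\psi$ is bijective. For $g\in\Gamma$, the automorphism $\psi g\psi^{-1}$ is adapted to the identity of $\cA'$, so it lies in $\Gamma'$. The reverse inclusion follows by symmetry.
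\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Such a $\psi$ induces an isomorphism between the dg categories \eqref{eq:orbit}. The converse follows from Theorem \ref{thm:arcs}(2) and Proposition \ref{prop:linear}.
\end{proof}

\begin{corollary}\label{cor:rigid}
Assume in addition that $\varphi$ fixes no non-zero class in $H_1(S\setminus P,\mathbb Q)$. Then $\cO(A,\varphi)\simeq\cO(A',\varphi')$ if and only if there is an orientation-preserving homeomorphism of marked surfaces which preserves the winding numbers and conjugates $\varphi$ to $\varphi'^{\pm1}$. In that case $\per A\simeq\per A'$.
\end{corollary}

\begin{proof}
The hypothesis says that $\Hom(\Gamma,\bZ)\cong\bZ$. So any $\psi$ as in the theorem conjugates $\pi$ to $\pi'$, and $\varphi$ to $\varphi'^{\pm1}$ modulo $\pi'$. Lemma \ref{lem:DNB} gives a homeomorphism. After an isotopy near the boundary, it has a lift which agrees with $\psi$ on $V$. It preserves the winding numbers by \eqref{eq:rot}. The converse follows from \eqref{eq:rot} and the theorem, and the last sentence from Proposition \ref{prop:model}.
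\end{proof}

\begin{remark}
Let $P=\emptyset$, and let $S''$ be any connected cross-section of the suspension flow of $\varphi$. Mark the points where $S''$ meets the orbits of $M$. The flow identifies the universal covers of $S$ and $S''$, and $\pi_1(S'')$ is a normal subgroup of $\Gamma$ which acts freely on $V$.

Choosing an identification $Z\cong V\times\bZ$ invariant under $\pi_1(S'')$ gives an invariant solution of \eqref{eq:w}. This solution comes from a line field on $S''$, because two solutions differ by a cohomology class relative to the $\circ$-points. Hence $\cO(A,\varphi)$ is also the orbit category of a graded gentle algebra of $S''$ by the first return map. If $\varphi$ fixes a non-zero homology class, there are infinitely many such cross-sections \cite{Fried}.
\end{remark}

\section{Numerical invariants via Arf invariants}\label{sec:numerical}

\subsection{Line fields modulo $N$}

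For $N=0$, the next lemma is the theorem of Lekili and Polishchuk \cite[Theorem 1.2.4]{LP}, from which we deduce the other cases. For the related classification of $r$-spin structures, see \cite{RW}.

\begin{lemma}\label{lem:modN}
Let $N\geq0$, and let $w,w'$ be the winding numbers of two line fields on $S\setminus P$. There is an orientation-preserving homeomorphism $\Phi$, fixing each hole, with $w'\circ\Phi\equiv w\bmod N$ if and only if $w(c_j)\equiv w'(c_j)\bmod N$ for all $j$ and conditions \textup{(2)--(4)} of Theorem \ref{thm:introB} hold.
\end{lemma}

\begin{proof}
Let $N>0$. The listed quantities depend only on $w\bmod N$, and they are invariant under homeomorphisms by the case $N=0$. So the conditions are necessary.

For the converse, we may add elements of $NH^1(S\setminus P,\bZ)$ to $w$ and $w'$. It suffices to do so in such a way that the conditions for $N=0$ hold. The sum $\sum_jw(c_j)$ depends only on the surface, and $\sum_j[c_j]=0$ is the only relation between the classes of the curves $\alpha_i,\beta_i,c_j$. So we can arrange that $w(c_j)=w'(c_j)$ for all $j$, and we can still change the values on $\alpha_i$ and $\beta_i$ by arbitrary multiples of $N$.

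If $\mathsf g=1$, first make $w(\alpha_1)\neq0$. By the Chinese remainder theorem, we can then choose $w(\beta_1)$ so that $\gcd(w(\alpha_1),w(\beta_1))$ divides $N$. Do the same for $w'$.

Let $\mathsf g\geq2$. If $N$ is odd, make $w(\alpha_1)$ and $w'(\alpha_1)$ odd. If $N\equiv2\bmod4$ and all winding numbers are even, make every $w(\alpha_i)$ and $w'(\alpha_i)$ congruent to $2$ modulo $4$, so that both sums in (4) vanish. In the remaining cases no further change is needed.
\end{proof}

\subsection{Application to the Serre functor and the shift}

Fix $a$ and $b$, and let $m$ and $N$ be as in the introduction. Put $z=\tau^a\Sigma^m$, so that $\Gamma=\pi\times\langle z\rangle$.

\begin{lemma}\label{lem:homfinite}
The category $\cO_{a,b}(A)$ is Hom-finite if and only if $m\neq0$ and every perimeter is non-zero with the sign of $m$.
\end{lemma}

\begin{proof}
If $m=0$, then $z$ preserves every grid, which is excluded by Lemma \ref{lem:free}(3). Let $m\neq0$, and let $p_j$ be the perimeter at a boundary curve $c_j$. The element $g_j=c_j^mz^{-w(c_j)}$ acts as $\tau^{p_j}$ over the row fixed by $c_j$. It moves the other rows counter-clockwise if $m>0$, and clockwise if $m<0$. So the condition is necessary by Lemma \ref{lem:free}(1) and (2).

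Conversely, fix chords $C$ and $C'$. There are finitely many $\gamma\in\pi$ for which the rows of $C$ and $\gamma C'$ are four distinct interlaced rows. As $m\neq0$, each of them gives finitely many $i$ with $\Hom(C,\gamma z^iC')\neq0$. For every other $g$ with $\Hom(C,gC')\neq0$, the chords $C$ and $gC'$ share a row. These elements lie in finitely many cosets $\langle g_j\rangle h$, with $g_j$ attached to that row. As $i\to\pm\infty$, both ends of $g_j^ihC'$ tend to the same end of the row. So this chord is eventually disjoint from $C$.
\end{proof}

The next lemma explains the factor $2$ in the definition of $N$.

\begin{lemma}\label{lem:double}
Assume that $a$ is even, $b$ is odd and $\operatorname{char}k\neq2$. If $\cO_{a,b}(A)$ and $\cO_{a,b}(A')$ are Hom-finite and triangle equivalent, then the categories of essential arcs of $\cO_{2a,2b}(A)$ and $\cO_{2a,2b}(A')$ are equivalent.
\end{lemma}

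\begin{proof}
On $\cA$, the Serre functor is $\nu$. The morphisms $\sigma_C$ identify the shift with $\Sigma$ twisted by the character $o$ of $\Gamma$. In $\widehat\Gamma$, the commutator with $z$ is the character equal to $o^b$ on $\pi$ and to $1$ on $z$, and the functor $z$ is isomorphic to the twist by this character. Hence $\nu^a[b]$ is isomorphic to the twist $\vartheta$ by the character which is trivial on $\pi$ and takes the value $o(z)^b=-1$ on $z$. A triangle equivalence commutes with $\nu^a[b]$, so it intertwines $\vartheta$ and $\vartheta'$ up to isomorphism.

Choose one chord for each essential arc, and use Theorem \ref{thm:arcs} to identify the resulting skeleta of $\cA$ and $\cA'$. Then $\vartheta$ and $\vartheta'$ are involutions of one category which fix its objects. There are automorphisms $\theta_X$ such that $\vartheta'(f)=\theta_Y\vartheta(f)\theta_X^{-1}$ for all $f:X\to Y$.

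The family $\zeta=\theta\,\vartheta(\theta)$ is central and $\vartheta$-invariant. Its scalar part is a square, and it is constant because $\cA$ is connected. After rescaling $\theta$, we may assume that $\zeta$ is unipotent. Dividing $\theta$ by the unipotent square root of $\zeta$ then gives $\theta\,\vartheta(\theta)=1$. The scalar part of each $\theta_X$ is now $\pm1$. Moving the chord chosen for $X$ in $Z'$ by $z$ changes its sign, so we may assume that it is $1$.

Then $u=1+\theta$ is invertible and $\theta\,\vartheta(u)=u$. So conjugation by $u$ intertwines $\vartheta$ and $\vartheta'$ strictly. The two $\bZ/2$-gradings defined by these involutions therefore have isomorphic double covers. These covers are the categories in the statement.
\end{proof}

\begin{theorem}\label{thm:numerical}
Assume that $\cO_{a,b}(A)$ and $\cO_{a,b}(A')$ are Hom-finite. The following are equivalent.
\begin{itemize}
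\item[(i)] The two categories are triangle equivalent.
\item[(ii)] There is an orientation-preserving homeomorphism $\Phi:(S,P)\to(S',P')$ which preserves the perimeters, and preserves the winding numbers of simple closed curves modulo $N$.
\item[(iii)] Conditions \textup{(1)--(4)} of Theorem \ref{thm:introB} hold.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma \ref{lem:modN}.

Assume (i). By Theorem \ref{thm:arcs}, the categories of essential arcs are equivalent. If $N=2|m|$, then Lemma \ref{lem:double} allows us to replace $(a,b)$ by $(2a,2b)$, which doubles the perimeters. So we may assume that $N=|m|$.

Let $\psi$ be given by Proposition \ref{prop:linear}. It commutes with $z$, and $z$ fixes every row. So $\psi$ induces an isomorphism $\pi\cong\Gamma/\langle z\rangle\to\Gamma'/\langle z\rangle\cong\pi'$ to which Lemma \ref{lem:DNB} applies. Let $\Phi$ be the resulting homeomorphism. There is a homomorphism $\lambda:\pi\to\bZ$ such that
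\begin{equation}\label{eq:lambda}
\psi^{-1}\Phi_*(\gamma)\psi=\gamma z^{\lambda(\gamma)}\qquad\text{for all }\gamma\in\pi.
\end{equation}
We compare translation numbers, and the actions of the boundary curves on their rows. Numbering the boundary components compatibly with $\Phi$, we get
\begin{equation}\label{eq:change}
w'(\Phi\gamma)=w(\gamma)+m\lambda(\gamma),\qquad n'_j=n_j+a\lambda(c_j).
\end{equation}
This gives (ii).

Conversely, assume (ii). Then $\lambda=(w'\circ\Phi-w)/m$ is an integral cohomology class, and \eqref{eq:change} holds. Let $\gamma\in\pi$ act on $V$ as $\gamma z^{\lambda(\gamma)}$. By the second equation of \eqref{eq:change}, each $c_j$ then translates its row by the same amount as $\Phi_*(c_j)$ does. So the bijection of rows given by $\Phi$ comes from an equivariant bijection $V\to V'$ preserving the cyclic order. Lift it to an isomorphism $\psi:Z\to Z'$. The two sides of \eqref{eq:lambda} now differ by a power of $\Sigma$. By \eqref{eq:rot} and \eqref{eq:change}, this power is trivial for simple closed curves, which generate $\pi$. So \eqref{eq:lambda} holds.

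It remains to lift the isomorphism $\Gamma'\to\Gamma$ to the central extensions. These are defined by the relations $z\gamma z^{-1}=o(\gamma)^b\gamma$ for $\gamma$ in a basis of the free group. Since $o(\Phi_*\gamma)=o(\gamma)(-1)^{m\lambda(\gamma)}$, a lift exists if $(-1)^{bm\lambda(\gamma)}=1$ in $k$. This is clear unless $b$ and $m$ are odd and $\operatorname{char}k\neq2$. In that case $N=2|m|$, so $\lambda$ is even. Hence the two dg orbit categories are isomorphic.
\end{proof}

\section{Recovering the derived invariant}\label{sec:known}

The equivalence of (1) and (3) below is \cite[Theorem 4.1]{APS}. We obtain it here without classifying tilting objects.

\begin{corollary}
Let $A$ and $A'$ be ungraded connected gentle algebras with more arrows than vertices. The following are equivalent.
\begin{enumerate}
\item The algebras are derived equivalent.
\item Their $d$-cluster categories are equivalent for all sufficiently large $d$.
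\item There is an orientation-preserving homeomorphism between their marked surfaces which preserves the winding numbers.
\end{enumerate}
\end{corollary}

\begin{proof}
A derived equivalence can be replaced by a standard one, which commutes with the Serre bimodules \cite{Rickard}. So (1) implies (2).

Assume (2). Let $N=d-1$ be a large multiple of $4$. In genus one, let it also be a multiple of those of the two integral greatest common divisors which are non-zero. The two categories are then Hom-finite. Condition (1) of Theorem \ref{thm:introB} forces the numbers $w(c_j)$, and hence the numbers $n_j$, to agree. Conditions (2)--(4) become those for $N=0$. So (3) follows from Lemma \ref{lem:modN}.

Finally, (3) gives an isomorphism $Z\to Z'$ conjugating $\pi$ to $\pi'$, by \eqref{eq:rot}. Then (1) follows from Proposition \ref{prop:model}.
\end{proof}

\section{Examples}\label{sec:examples}

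Let $\Lambda_1$ and $\Lambda_2$ be the first two algebras of \cite[Section 7]{APS}. The quiver of $\Lambda_1$ is $1\rightrightarrows2\rightrightarrows3$. Both algebras come from a torus with one boundary component, with $n_1=2$ and $w(c_1)=-2$. The pair $(w(\alpha_1),w(\beta_1))$ is $(0,0)$ for $\Lambda_1$ and $(0,2)$ for $\Lambda_2$, so they are not derived equivalent. By Lemma \ref{lem:homfinite}, their $d$-cluster categories are Hom-finite exactly when $d\neq1,2$. For such $d$, they are equivalent if and only if $d-1$ divides $2$, that is, $d\in\{-1,0,3\}$.

Next, subdivide one arrow of $\Lambda_1$ by a new vertex, either with or without a relation at this vertex. Both resulting algebras come from a torus with one boundary component and three $\circ$-points. The number $\gcd(w(\alpha_1),w(\beta_1))$ is $1$ with the relation and $0$ without it. So their $1$-periodic derived categories $\cO_{0,1}$ are equivalent if and only if $\operatorname{char}k=2$.

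Finally, every non-separating simple closed curve has winding number $0$ for $\Lambda_1$. So every mapping class of its surface has a graded lift. Let $\varphi$ act on homology by a matrix whose trace has absolute value at least $3$, and shift $\varphi$ so that $\cO(\Lambda_1,\varphi)$ is Hom-finite. By Corollary \ref{cor:rigid}, this category determines the derived equivalence class of $\Lambda_1$. It also determines the pseudo-Anosov class $\varphi$ up to conjugation and inversion.

\end{document}
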